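\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\Pr}{\mathrm{P}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MI}{\mathscr{M}}
\newcommand{\EC}{\mathscr{E}}
\newcommand{\DE}{\mathscr{D}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Rem}{\mathrm{Rem}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\hat}{\widehat}

\begin{document}

\title[A Sharp Threshold for Plug-In Inference]{A Sharp Sparsity Threshold for Plug-In Inference in Additively Separable Models with Many Conditioning Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines when a single series estimate $\hat g$ in the model $\E[y|x,z]=g_0(x)+h_0(z)$ supports Gaussian inference on every regular functional of $g_0$. The function $g_0$ is approximated by $K$ series terms, and $h_0$ by $s$ unknown terms out of $L$. With $k=s\log(nL)$, the required condition is $k^3(K+k)=o(n^2)$. For $K\le\sqrt n$ this is the condition $k=o(\sqrt n)$ familiar from a scalar treatment, and for larger $K$ it is strictly stronger. Under a sparse first stage and for splines with $K\log n=O(n^{4/5})$, the threshold is attained by least squares after a new double selection step, with the usual sandwich variance. A second estimator attains it with no first stage sparsity and for $K$ up to any power of $n$ below one. When $L\ge n^2$, no estimator does better, even with Gaussian errors and an exactly sparse first stage. The results sharpen the main theorems of Kozbur (2021) under a conditional sub-Gaussian assumption on the controls.
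\end{abstract}

\maketitle

\section{Introduction}

A nonparametric estimate of the effect of $x$ on $y$ is seldom used only once. The same fitted curve supplies levels, differences, average derivatives and other summaries, some of them chosen by later readers. When the estimate also adjusts for a long list of controls $z$, one would like to know how many relevant controls such an analysis can tolerate.

This paper answers that question for the model $\E[y|x,z]=g_0(x)+h_0(z)$ with the following two features.
\begin{itemize}
\item[1.] The function $g_0$ is approximated by $K$ known series terms.
\item[2.] The function $h_0$ is approximated by $s$ out of $L$ known terms. The identities of these $s$ terms are unknown, and $L$ may exceed the sample size $n$.
\end{itemize}
The targets are real-valued functionals $\theta_0=a(g_0)$. They are estimated by $\hat\theta=a(\hat g)$, where $\hat g$ is computed once and without reference to $a$. The main theorem of Kozbur \cite{K} gives sufficient conditions for asymptotic normality of an estimate of this form. This paper shows that the sharp rate condition is
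\begin{equation}\label{main}
k^3(K+k)=o(n^2),\qquad k=s\ell,\qquad \ell=\log(nL).
\end{equation}

\subsection{Literature Review for Additively Separable Models}
The low-dimensional theory of series estimates of functionals is due to Newey \cite{N} and earlier authors, and its conditions were relaxed in \cite{BCCK,CC}. Kozbur \cite{K} extends Newey's theory to high-dimensional $z$ by Post-Nonparametric Double Selection. That procedure runs a Lasso for each function in a selection dictionary. For splines, its rate conditions require at least $sK^{3/2}\log(LK)=o(n^{1/3})$. The analysis also assumes a bound on the total number of selected controls, which is left unverified for the recommended dictionary. Whether the refinements of \cite{BCCK,CC} carry over is posed there as an open question.

Later work concentrates on particular families of functionals. Confidence bands are constructed in \cite{LKL,BKKS}, uniform closeness to an oracle smoother is proved in \cite{GMW}, and the derivative at a point is treated in \cite{GYZ}. These papers do not determine the conditions under which one estimate serves all functionals.

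\subsection{Literature Review for High-Dimensional Inference}
For one coefficient in a sparse linear model, double selection \cite{BCH} and debiasing \cite{ZZ,JM} are valid when $s\log L=o(\sqrt n)$. Cai and Guo \cite{CG} show that this order cannot be improved. Linear combinations fixed in advance are studied in \cite{AIW,XH}, with procedures built for the given combination.

The closest result for many coefficients at once is that of Mitra and Zhang \cite{MZ}. They debias a group of $K$ coefficients so that the remainder is $o_p(n^{-1/2})$ in Euclidean norm. With Gaussian errors, sub-Gaussian regressors and ungrouped controls, their condition is $s^2\log L\,(K+\log L)=o(n)$.

The demand that one estimate serve many functionals is the plug-in property of Bickel and Ritov \cite{BR}. Their impossibility result also requires the estimate to be minimax in norm. That requirement is not made here, and the obstruction found below comes from the controls.

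\subsection{Description of Theoretical Contributions in this Paper}
The following table compares conditions for splines, ignoring logarithms.
\begin{center}\small
\begin{tabular}{ll}
\hline
Result & Condition\\
\hline
Kozbur \cite{K}, most favorable case & $sK^{3/2}\ll n^{1/3}$\\
Mitra and Zhang \cite{MZ}, linear model & $sK^{1/2}\ll n^{1/2}$\\
Theorem \ref{t3}, polynomial-time version & $sK^{1/4}\ll n^{1/2}$\\
Theorems \ref{t2}--\ref{t4}, sufficient and necessary & $s\ll\min\{n^{1/2},\,n^{2/3}K^{-1/3}\}$\\
\hline
\end{tabular}
\end{center}
Theorems \ref{t1} and \ref{t2} keep the post-selection least squares estimate and the variance formula of \cite{K}, and change only the selection rule. The new rule keeps at most $2s$ controls and needs neither a selection dictionary nor a high-level assumption on Lasso performance. Theorem \ref{t3} removes first stage sparsity altogether.

One might hope that the separate conditions for the two parts of the problem, $k=o(\sqrt n)$ and $K$ well below $n$, would be enough together. Theorem \ref{t4} disproves this. For H\"older functions of order $\alpha>r/2$ in $r$ variables, the critical exponent of $s$ is $\min\{1/2,\ 2/3-r/(6\alpha)\}$ (Corollary \ref{c2}).

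The idea behind \eqref{main} is that omitted variable bias is a product of two errors. Controls missed by the outcome equation have total strength $\sqrt{k/n}$. Estimating the $K$ first stage equations would leave an error of at least $\sqrt{(K+k)/n}$. Selection, however, only has to \emph{detect} the important controls, and detection is possible down to $(k(K+k))^{1/4}/\sqrt n$. The product of the two errors is $o(n^{-1/2})$ exactly under \eqref{main}.

Several ingredients are borrowed. The detection rate has the form known from sparse principal components \cite{BeR}. Products of independent sample means are a standard way to estimate a squared norm \cite{CQ}. Balancing weights come from \cite{ZZ,JM,MZ,AIW}, and the use of separate subsamples for separate nuisance quantities from \cite{NR}. The lower bound starts from a sparse mixture of the kind used in \cite{CG}. Here the mixture also hides the functional, which calls for a different argument.

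\section{Series Estimation with a Reduced Dictionary}

\subsection{Mechanical Description}
The data are $(y_i,x_i,z_i)_{i=1}^n$. Write $p=p^K(x)\in\R^K$ and $q=q^L(z)\in\R^L$ for the two dictionaries. Let $P$, $Q$ and $Y$ stack $p_i'$, $q_i'$ and $y_i$, and let $Q_I$ contain the columns of $Q$ indexed by $I$. The norm $\|\cdot\|$ is the Euclidean or operator norm, and $\|\cdot\|_F$ is the Frobenius norm. A vector is $b$-sparse if it has at most $b$ nonzero entries. For a matrix $M$, put
\[
\|M\|_{(b)}=\sup\{\|Mv\|:\ v\text{ is $b$-sparse},\ \|v\|\le1\}.
\]

Given a selected set $I$, regress $Y$ on $[P\ Q_I]$. Let $\hat\gamma$ be the coefficient on $P$ and $\hat\EC$ the residual vector, and set $\hat g={p^K}'\hat\gamma$. Let $\MI$ be the projection onto the orthogonal complement of the columns of $Q_I$, and let $\hat A$ be the derivative of $\gamma\mapsto a({p^K}'\gamma)$ at $\hat\gamma$. The variance estimate is
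\[
\hat V=n^{-1}\|\mathrm{diag}(\hat\EC)\,\MI P\,\hat\Omega^{-1}\hat A\|^2,\qquad \hat\Omega=n^{-1}P'\MI P .
\]

\subsection{Dictionary Reduction by Cross-Product Double Selection}
Let $\Gamma=\E[pq']$, and let $\hat\Gamma_1,\hat\Gamma_2$ be its sample analogues on two disjoint subsamples. The statistic
\[
\hat T(v)=(\hat\Gamma_1v)'(\hat\Gamma_2v)
\]
estimates $\|\Gamma v\|^2$, which measures how well $q'v$ is predicted by functions of $x$. Unlike the squared norm of one sample mean, it has no bias of order $K/n$.

\medskip
\noindent\textbf{Algorithm 1.} \textit{Cross-Product Double Selection.} Form $\hat T$ from the two halves of the sample.
\begin{itemize}
\item[\textbf{1.}] \textit{First Stage Selection.} Among sets $I$ with $|I|\le s$, let $I_1$ minimize
\[
\sup\{\hat T(v):\ v\text{ is $2s$-sparse},\ \|v\|\le1,\ Q_I'Qv=0\}.
\]
\item[\textbf{2.}] \textit{Outcome Selection.} Among sets $I$ with $|I|\le s$, let $I_2$ minimize the residual sum of squares of $Y$ on $[P\ Q_I]$.
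\item[\textbf{3.}] \textit{Post-Selection Estimation.} Compute $\hat g$ and $\hat V$ on the full sample with $I=I_1\cup I_2$.
\end{itemize}

\subsection{Estimation without a Sparse First Stage}
For an integer search size $b\in[1,s]$, define
\[
\tau_b=\sqrt{b\ell\,(K+b\ell)},\qquad
\rho_b=\Big(\frac{s^2\ell\,\tau_b}{bn}\Big)^{1/2},\qquad \tau=\tau_s,\qquad \rho=\rho_s .
\]
Then $\rho^4=k^3(K+k)/n^2$, so \eqref{main} states that $\rho\to0$. Also $\rho_1^4=s^4\ell^3(K+\ell)/n^2$ and $k/\sqrt n\le\rho\le\rho_b$.

The second algorithm runs for a fixed number $N_0$ of rounds and uses a slowly diverging sequence $\lambda_n$. Each round takes three fresh subsamples of size $m=\lfloor n/(3N_0)\rfloor$, indicated by subscripts $1,2,3$. It turns an input $\gamma^-$ into an output $\gamma^+$. The first input is zero, and the last output is $\hat\gamma$.

\medskip
\noindent\textbf{Algorithm 2.} \textit{One Round of Screening and Balancing.}
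\begin{itemize}
\item[\textbf{1.}] \textit{Pilot.} Minimize $\|Y_1-P_1u-Q_1v\|^2/m+\lambda_n\sqrt{\ell/n}\,\|v\|_1$ over $(u,v)$, and call the minimizing $v$ by $\tilde\beta$.
\item[\textbf{2.}] \textit{Screening.} Start from $J=\emptyset$. Choose a $b$-sparse unit vector supported outside $J$ that maximizes $\hat T$, and add its support to $J$. Do this $N=\lceil n/\tau_b\rceil$ times, or until $J$ contains every index. Let $B$ be $\hat\Gamma_1$ with the columns outside $J$ set to zero.
\item[\textbf{3.}] \textit{Balancing.} Choose an $m\times K$ matrix $\Xi$, with rows $\Xi_i$, that minimizes $\|\Xi\|$ subject to
\[
\max_i\|\Xi_i\|\le\lambda_n\sqrt{K\log n},\quad
\|\Xi'P_3\|\le\lambda_n\sqrt{nK},\quad
\|\Xi'Q_3/m-B\|_{(b)}\le\lambda_n\sqrt{\tau_b/n}.
\]
Take $\Xi=0$ if this is infeasible. Put $\hat W=P_3-\Xi$.
\item[\textbf{4.}] \textit{Update.} With $\hat G_2=P_2'P_2/m$ and $\hat\EC=Y_3-P_3\gamma^--Q_3\tilde\beta$, set
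$\gamma^+=\gamma^-+\hat G_2^{-1}\hat W'\hat\EC/m$.
\end{itemize}

\noindent For a linear functional with $A=a(p^K)$, the variance estimate uses the last round:
\[
\hat V=nm^{-2}\|\mathrm{diag}(\hat\EC)\,\hat W\hat G_2^{-1}A\|^2 .
\]
The weights $\hat W$ remove only the imbalance due to the screened controls. The imbalance that remains need not be $o_p(n^{-1/2})$ in norm. It is that small in each fixed direction, which is all that plug-in inference requires.

\section{Formal Analysis}

The law of the data, the dictionaries and the functional may all change with $n$. Constants $c,C>0$ may differ between appearances but do not depend on $n$. The results therefore hold uniformly over laws and functionals that satisfy the assumptions with common constants.

For a fixed integer $d\ge0$, let $|g|_d$ be the largest supremum norm of a partial derivative of $g$ of order at most $d$. Let $\zeta_d=\max_{|\iota|\le d}\sup_x\|\partial^\iota p^K(x)\|$ and $\zeta=\zeta_0$.

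\subsection{Conditions on the Data and the Dictionaries}

\begin{assumption}[Data]\label{a1}
The observations are i.i.d., $x\in\mathscr X\subseteq\R^r$, and $y=g_0(x)+h_0(z)+\eps$ with $\E[\eps|x,z]=0$ and $\E[g_0(x)^2]\le C$. For some $\nu\ge4$, $\E[|\eps|^\nu|x,z]\le C$ and $\E[\eps^2|x,z]\ge c$.
\end{assumption}

\begin{assumption}[Regularity for $p^K$]\label{a2}
The eigenvalues of $G=\E[pp']$ lie in $[c,C]$. For some fixed $\kappa\in(0,1)$, $(\zeta^2+\ell^2)\,n^{2/\nu}\le Cn^{1-\kappa}$.
\end{assumption}

\begin{assumption}[Regularity for $q^L$]\label{a3}
For every unit vector $v$, $\E[\exp((v'q)^2/C)\,|\,x]\le2$ and $\E[\mathrm{var}(v'q|x)]\ge c$.
\end{assumption}

\begin{assumption}[Approximation]\label{a4}
There are $\gamma\in\R^K$, an $s$-sparse $\beta\in\R^L$ and $\delta_n=O(1)$ with $|g_0-{p^K}'\gamma|_d\le\delta_n$ and $\sup_z|h_0(z)-q^L(z)'\beta|\le\delta_n$.
\end{assumption}

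Assumption \ref{a2} takes $p^K$ to be already normalized. For splines $\zeta^2\asymp K$, so any power of $n$ below one is an admissible $K$ when $\eps$ has enough moments. The growth condition in Assumption \ref{a2} is implied by Assumption 11.2 of \cite{K}. The number $\delta_n$ plays the role of $K^{-\alpha_{g_0}}+L^{-\alpha_{\mathscr Z}}$ in that paper.

Assumption \ref{a3} assigns the intercept to $g_0$. Its tail condition holds, for example, if $q$ is sub-Gaussian and the law of $(x,z)$ has a bounded density relative to the product of its marginals. It is stronger than the moment conditions in \cite{K}, and it takes the place of the high-level selection and sparse eigenvalue assumptions made there. Theorems \ref{t1} and \ref{t2} use it only for $4s$-sparse $v$.

\subsection{Conditions on the First Stage and the Functional}
Let $\pi_qp$ be the population linear projection of $p$ on $q$.

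\begin{assumption}[Sparse First Stage]\label{a5}
There is an $L\times K$ matrix $\Pi$ with at most $s$ nonzero rows such that $\E[(u'(\pi_qp-\Pi'q))^2]\le Ck/n$ for every unit vector $u$.
\end{assumption}

This is the analogue of Assumption 6.2 in \cite{K}, with a larger approximation error allowed. It is not used for Algorithm 2. When it holds, put $w=p-\Pi'q$ and $\Omega=\E[ww']$.

Call $p^K$ \emph{simple} if the set $\{\partial^\iota p^K(x)/\zeta_d:x\in\mathscr X,|\iota|\le d\}$ can be covered by $n^C$ balls of radius $1/n$. Splines and polynomials on a cube are simple. Put $\varpi=\min\{K,\log n\}$ if $p^K$ is simple, and $\varpi=K$ otherwise.

\begin{assumption}[Regularity for $a$]\label{a6}
There are linear functionals $D(\cdot\,;g)$ such that $|D(f;g_0)|\le C|f|_d$ for all $f$, and $A=D(p^K;g_0)$ satisfies $\|A\|\ge c$. Either $a$ is linear and $D(\cdot\,;g)=a$, or the following hold. First, $\zeta_d^4\varpi^2=o(n)$. Second, whenever $|g-g_0|_d\le c$, $D(\cdot\,;g)$ is the derivative of $a$ at $g$ and
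\[
|a(g)-a(g_0)-D(g-g_0;g_0)|\le C|g-g_0|_d^2,\qquad |D(f;g)-D(f;g_0)|\le C|f|_d|g-g_0|_d .
\]
\end{assumption}

This covers both the $\sqrt n$-estimable and the slower functionals in \cite{N,K}. For simple dictionaries it weakens their condition $\zeta_d^4K^2=o(n)$.

\subsection{Convergence Theorems}
Let $F_0$ be the distribution of $x$.

\begin{theorem}\label{t1}
Under Assumptions \ref{a1}--\ref{a5} and $k=O(\sqrt n)$, Algorithm 1 satisfies
\[
\int(\hat g-g_0)^2dF_0=O_p(K/n+\delta_n^2),\qquad |\hat g-g_0|_d=O_p\big(\zeta_d(\sqrt{K/n}+\delta_n)\big).
\]
In the second bound $K$ may be replaced by $\varpi$ if \eqref{main} holds and
\begin{equation}\label{extra}
\zeta^2k(K+k)\log n=o(n^2).
\end{equation}
\end{theorem}

The approximation error in the uniform bound carries the factor $\zeta_d$, as in \cite{N}. With $\varpi=\log n$, the stochastic term has the order obtained in \cite{BCCK,CC} without high-dimensional controls.

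\begin{theorem}\label{t2}
Let Assumptions \ref{a1}--\ref{a6}, \eqref{main} and \eqref{extra} hold, and let $\delta_n=o(n^{-1/2})$. Put $V=A'\Omega^{-1}\E[ww'\eps^2]\Omega^{-1}A$. Then $V\asymp\|A\|^2$, and Algorithm 1 satisfies
\[
\hat\theta-\theta_0=\frac1n\sum_{i=1}^nA'\Omega^{-1}w_i\eps_i+o_p\big(\sqrt{V/n}\big).
\]
Moreover, $n^{1/2}V^{-1/2}(\hat\theta-\theta_0)\to_d\N(0,1)$ and $\hat V/V\to_p1$.
\end{theorem}

\begin{example}
Suppose $\zeta^2K=O(n)$, as is assumed throughout \cite{K}. Then $K=O(\sqrt n)$, and \eqref{main} and \eqref{extra} both follow from $k=o(\sqrt n)$. So over the whole range covered by \cite{K}, the sparsity condition does not involve $K$ at all. If instead $\zeta^2=O(K)$ and $K\log n=O(n^{4/5})$, then \eqref{extra} follows from \eqref{main}, because $K^2k=(Kk^3)^{1/3}K^{5/3}$.
\end{example}

The next theorem dispenses with both Assumption \ref{a5} and condition \eqref{extra}.

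\begin{theorem}\label{t3}
Let Assumptions \ref{a1}--\ref{a4} hold with $\delta_n=o(n^{-1/2})$, and let $a$ be linear and satisfy Assumption \ref{a6}. Suppose $N_0\ge1+1/\kappa$, $\lambda_n\to\infty$, $\lambda_n\le\log n$ and $\lambda_n^2\rho_b\to0$. Then Algorithm 2 satisfies $\int(\hat g-g_0)^2dF_0=O_p(K/n)$. There is a function $V_n$ of the covariates, lying in $[c\|A\|^2,C\|A\|^2]$ with probability $1-o(1)$, such that
\[
n^{1/2}V_n^{-1/2}(\hat\theta-\theta_0)\to_d\N(0,1)\qquad\text{and}\qquad\hat V/V_n\to_p1 .
\]
The normal limit also holds conditionally on the covariates, in probability.
\end{theorem}

A valid $\lambda_n$ exists whenever $\rho_b\to0$, for instance $\lambda_n=\min\{\log n,\rho_b^{-1/4}\}$. With $b=s$ the requirement is therefore exactly \eqref{main}. With $b=1$ it is $s^4\ell^3(K+\ell)=o(n^2)$. In that case each round consists of a Lasso, a sort and a convex program of polynomial size.

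\subsection{Necessity of the Rate Condition}
In this subsection $x$ is uniform on $[0,1]^r$, $q^L(z)=z\in\R^L$ and $d=0$. Let $\mathscr P_n$ be the set of such laws that satisfy Assumptions \ref{a1}--\ref{a5}, for a fixed small $c$ and a fixed large $C$. An estimator is any measurable, possibly randomized, rule with values in $L^1([0,1]^r)$. For bounded $\psi$, put
\[
U_n(\psi)=\sqrt n\int\psi(x)\,(\hat g(x)-g_0(x))\,dx .
\]
Say that $\hat g$ has the \emph{Gaussian plug-in property} if there is $\bar V<\infty$ such that the following holds along every sequence of laws in $\mathscr P_n$ and every sequence $|\psi_n|\le1$. The variables $U_n(\psi_n)$ are tight, and each subsequential limit is a mixture of laws $\N(0,V)$ with $0\le V\le\bar V$.

\begin{assumption}[Local Dictionary]\label{a7}
The span of $p^K$ contains $K'\ge cK$ functions $\phi_1,\dots,\phi_{K'}$ with disjoint supports, $|\phi_l|\le1$, and a common value $\int\phi_l^2=\upsilon\ge c/K$.
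\end{assumption}

B-splines with equally spaced knots satisfy this assumption.

\begin{theorem}\label{t4}
Let Assumptions \ref{a2} and \ref{a7} hold and let $L\ge n^2$.
\begin{itemize}
\item[1.] If $s\le\sqrt n$, there is $c>0$ such that, for all large $n$ and every estimator,
\[
\sup_{\Pr\in\mathscr P_n}\ \sup_{|\psi|\le1}\ \Pr\big(|U_n(\psi)|>c\rho\big)\ge1/10 .
\]
\item[2.] If \eqref{main} fails, no estimator has the Gaussian plug-in property.
\item[3.] If $\rho\to\infty$, then for every sequence of estimators there is a bounded $\psi$, not depending on $n$, such that $U_n(\psi)$ is not asymptotically tight uniformly over $\mathscr P_n$.
\end{itemize}
All three statements remain true if $\mathscr P_n$ is restricted to homoskedastic Gaussian errors and exactly sparse $h_0$ and $\pi_qp$.
\end{theorem}

\begin{corollary}\label{c1}
Let Assumptions \ref{a2} and \ref{a7} hold, with $L\ge n^2$ and $\delta_n=o(n^{-1/2})$. An estimator with the Gaussian plug-in property exists if and only if $k^3(K+k)=o(n^2)$. The same is true when Assumption \ref{a5} is dropped from the definition of $\mathscr P_n$.
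\end{corollary}

The threshold can also be stated without reference to a dictionary for $x$.

\begin{corollary}\label{c2}
Let $g_0$ range over a H\"older ball of order $\alpha>r/2$, and let $h_0(z)=z'\beta$ with $\beta$ $s$-sparse. Let Assumption \ref{a3} hold, and let Assumption \ref{a1} hold for every $\nu$. Suppose $n^2\le L\le n^C$ and $s\asymp n^\xi$, and put
\[
\xi^*=\min\Big\{\frac12,\ \frac23-\frac r{6\alpha}\Big\}.
\]
If $\xi<\xi^*$, some estimator has the Gaussian plug-in property over this class. If $\xi>\xi^*$, every estimator fails to be uniformly $\sqrt n$-consistent for $\int\psi g_0$ for some fixed bounded $\psi$.
\end{corollary}

\section{Discussion of Tuning Parameters and Limitations}

Algorithm 1 has no penalty levels. It needs only an upper bound $s$ on the sparsity, and any upper bound satisfying the rate conditions is valid. Algorithm 2 with $b=1$ and $\lambda_n=\log\log n$ does not use $s$.

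Three limitations should be noted. First, the procedures that reach \eqref{main} search over subsets, and this paper does not decide whether a polynomial-time procedure can reach it. Second, Algorithm 2 loses a constant factor in variance through sample splitting, whereas Algorithm 1 does not. Third, necessity is proved for $L\ge n^2$. Some lower bound on $L$ is natural, since no selection is needed when $L$ is much smaller than $n$, but the intermediate range is left open.

Theorem \ref{t4} concerns one estimate that must serve all functionals. It does not rule out weaker conditions for a functional, or a small family of functionals, named in advance.

\section{Conclusion}

This paper identifies $k^3(K+k)=o(n^2)$ as the condition under which one estimate of an additively separable component yields Gaussian inference on all regular functionals. Up to $K=\sqrt n$, estimating a whole function requires no more sparsity than estimating one coefficient. Beyond that point the tolerable sparsity falls like $K^{-1/3}$, whether or not the first stage is sparse.

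\appendix
\section{Proofs}

\subsection{Preliminary Setup and Additional Notation}
Write $Y=P\gamma+Q\beta+R+\EC$, where $\EC$ stacks the $\eps_i$ and $\|R\|_\infty\le2\delta_n$. Let $\DE=\mathrm{diag}(\EC)$, and let $\MI_P$ be the projection onto the orthogonal complement of the columns of $P$. Put $\Sigma=\E[qq']$, $\mu(x)=\E[q|x]$ and $\tilde q=q-\mu(x)$. The lemmas of the next subsection apply to any subsample of size $m\asymp n$, with sample moments $\hat G,\hat\Gamma,\hat\Sigma$. Inverses are pseudo-inverses when necessary.

Assumption \ref{a2} gives $K\le C\zeta^2=o(n)$. Assumption \ref{a3} gives $\|\mu(x)\|\le C$, so $\tilde q$ is centered and sub-Gaussian given $x$. Since $\E[(u'p+v'q)^2]\ge c\|v\|^2$, the second moment matrix of $(p,q)$ has eigenvalues in $[c,C]$. Bessel's inequality gives
\begin{equation}\label{hs}
\|\Gamma\|_F^2\le C\|G^{-1/2}\E[p\,\mu(x)']\|_F^2\le C\,\E\|\mu(x)\|^2\le C .
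\end{equation}

Two published matrix inequalities are used. By \cite[Lemma 6.2]{BCCK}, under Assumption \ref{a2},
\begin{equation}\label{rud}
\E\|\hat G-G\|\le C\zeta\sqrt{\log n/n}.
\end{equation}
By \cite{T}, independent positive semidefinite $j\times j$ matrices $M_i$ satisfy
\begin{equation}\label{ros}
\E\Big\|\sum_iM_i\Big\|\le C\Big\|\sum_i\E M_i\Big\|+C\log(2j)\,\E\max_i\|M_i\| .
\end{equation}
Symmetrization, Bernstein's inequality and nets are used in their standard forms \cite{V}. In particular, a unit sphere in dimension $j$ has a $1/4$-net of at most $9^j$ points. The supremum of a bilinear form over two spheres is at most twice its maximum over such nets.

A \emph{$t$-family} is a nonrandom collection of at most $e^{Ct}$ subspaces, each of dimension at most $Ct$. The coordinate subspaces of $\R^L$ of dimension at most $Cb$ form a $b\ell$-family.

\subsection{Preliminary Lemmas}
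Assumptions \ref{a1}--\ref{a3} are in force in this subsection.

\begin{lemma}\label{l1}
Let $1\le t\le Cn$. Let $u$, $v$ and $\bar v$ range over the unit vectors in the members of three $t$-families, in $\R^K$, $\R^L$ and $\R^L$.
\begin{itemize}
\item[1.] $\E\sup|u'(\hat\Gamma-\Gamma)v|\le C\sqrt{t/n}$.
\item[2.] With probability at least $1-2e^{-t}$, $\sup|\bar v'(\hat\Sigma-\Sigma)v|\le C\sqrt{t/n}$. The same holds for the deviations of $\tilde Q'Q/m$ and $\tilde Q'\tilde Q/m$ from their means.
\item[3.] Let $k=o(n)$ and fix $M$. With probability $1-o(1)$, for all $u\in\R^K$ and all $Ms$-sparse $v$,
\[
c(\|u\|^2+\|v\|^2)\le\|Pu+Qv\|^2/m\le C(\|u\|^2+\|v\|^2),
\]
with $c,C$ not depending on $M$. In particular, $\|\MI_PQv\|^2\ge cm\|v\|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Nets reduce the suprema to maxima over $e^{Ct}$ pairs of vectors.

\noindent\textbf{Statement 1.} Symmetrize with independent signs $\sigma_i$. Given the $x_i$, the variables $\sigma_iv'q_i$ are independent, symmetric and sub-Gaussian. Hence $\sum_i(u'p_i)\sigma_iv'q_i$ is conditionally sub-Gaussian with variance proxy $Cm\|\hat G\|$. The expectation is therefore at most $C\sqrt{t/m}\,\E\|\hat G\|^{1/2}$, and \eqref{rud} applies.

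\noindent\textbf{Statement 2.} The summands are products of sub-Gaussian variables. Apply Bernstein's inequality and a union bound.

\noindent\textbf{Statement 3.} By \eqref{rud}, Statement 1 with $t=K+k$, and Statement 2 with $t=k$, the sample quadratic form differs from its mean by $o_p(1)(\|u\|^2+\|v\|^2)$.
\end{proof}

\begin{lemma}\label{l2}
Let $k=O(\sqrt n)$.
\begin{itemize}
\item[1.] The variables $\|\DE P\|$, $\max_j\|\DE Q_{\{j\}}\|$ and $\|\DE Q_S\|$, for nonrandom $S$ with $|S|\le s$, have second moments of order $O(n)$.
\item[2.] If $f_1,\dots,f_M\in\R^m$ are functions of the covariates, then
\[
\E[\max_j|f_j'\EC|\mid\text{covariates}]\le C\sqrt{\log 2M}\ \E[\max_j\|\DE f_j\|\mid\text{covariates}].
\]
\item[3.] $\|Q'\MI_P\EC\|_\infty=O_p(\sqrt{n\ell})$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Statement 1.} Given the covariates, $\E\max_i\eps_i^2\le Cn^{2/\nu}$. Also $\E\max_{i,j}q_{ij}^2\le C\ell$ and, by a net, $\E\max_i\|q_{i,S}\|^2\le C(s+\log n)$. Apply \eqref{ros} to the matrices $\eps_i^2p_ip_i'$, $\eps_i^2\,\mathrm{diag}(q_{i1}^2,\dots,q_{iL}^2)$ and $\eps_i^2q_{i,S}q_{i,S}'$. Each bound is at most $Cn+Cn^{2/\nu}(\zeta^2\log n+\ell^2+k)$. This is $O(n)$ by Assumption \ref{a2} and $\nu\ge4$.

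\noindent\textbf{Statement 2.} Symmetrize given the covariates. Then apply Hoeffding's inequality given $\EC$.

\noindent\textbf{Statement 3.} Take $f_j=Q_{\{j\}}-P(P'P)^{-1}P'Q_{\{j\}}$. By Lemma \ref{l1}.3, the vectors $(P'P)^{-1}P'Q_{\{j\}}$ have norm at most $C$ for all $j$, with probability $1-o(1)$. Then $\|\DE f_j\|\le\|\DE Q_{\{j\}}\|+C\|\DE P\|$, and Statements 1 and 2 apply.
\end{proof}

\begin{lemma}\label{l3}
Let $b\le s$ and $k=o(n)$. There is $\chi_n=O_p(\tau_b/n)$ such that, for all $2b$-sparse $v$,
\[
\tfrac12\|\Gamma v\|^2-\chi_n\|v\|^2\le\hat T(v)\le\tfrac32\|\Gamma v\|^2+\chi_n\|v\|^2 .
\]
\end{lemma}

\begin{proof}
Put $t=b\ell$ and $\Upsilon_j=\hat\Gamma_j-\Gamma$, and let $\|v\|=1$. Then
\[
\hat T(v)-\|\Gamma v\|^2=(\Gamma v)'(\Upsilon_1+\Upsilon_2)v+(\Upsilon_1v)'\Upsilon_2v .
\]
The images under $\Gamma$ of the coordinate subspaces of dimension at most $2b$ form a $t$-family. By Lemma \ref{l1}.1, the first term is bounded uniformly by $\|\Gamma v\|\,O_p(\sqrt{t/n})\le\frac12\|\Gamma v\|^2+O_p(t/n)$.

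Given the first subsample, the images under $\Upsilon_1$ also form a $t$-family. So the second term is bounded uniformly by $\|\Upsilon_1\|_{(2b)}\,O_p(\sqrt{t/n})$. Lemma \ref{l1}.1, with the whole of $\R^K$ as the first family, gives $\|\Upsilon_1\|_{(2b)}=O_p(\sqrt{(K+t)/n})$. Finally, $t\le\tau_b$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
Let $W=P-Q\Pi$ and $\bar\Omega=W'W/n$. Assumption \ref{a5} gives $\|\Pi\|\le C$ and $\|\E[wq']\|_{(4s)}\le C\sqrt{k/n}$, and the eigenvalues of $\Omega$ lie in $[c,C]$. Below, $U$ is any nonrandom set of at most $n^C$ vectors of norm at most $C$. Since
\[
W'Q/n=(\hat\Gamma-\Gamma)-\Pi'(\hat\Sigma-\Sigma)+\E[wq'],
\]
Lemma \ref{l1} yields
\begin{equation}\label{wq}
\|W'Q/n\|_{(4s)}=O_p\big(\sqrt{(K+k)/n}\big),\qquad\max_{u\in U}\|u'W'Q/n\|_{(4s)}=O_p\big(\sqrt{k/n}\big).
\end{equation}
Expanding $W'W$ in the same way and using \eqref{rud} gives
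\begin{equation}\label{om}
\|\bar\Omega-\Omega\|=O_p\big(\sqrt{(\zeta^2\log n+k)/n}\big)=o_p(1).
\end{equation}
By Lemma \ref{l2}.1, $\E\|\DE W\|^2=O(n)$.

\begin{lemma}\label{l4}
$\|\MI Q\Pi\|=O_p(\sqrt\tau)$.
\end{lemma}

\begin{proof}
Since $\Gamma=\Pi'\Sigma+\E[wq']$, Lemma \ref{l1}.2 gives
\begin{equation}\label{gp}
\|\Gamma-\Pi'\hat\Sigma\|_{(2s)}=O_p(\sqrt{k/n}).
\end{equation}
Let $S$ index the nonzero rows of $\Pi$. If $Q_S'Qv=0$, then $\Pi'\hat\Sigma v=0$. By \eqref{gp} and Lemma \ref{l3}, the criterion in Step 1 is thus $O_p(\tau/n)$ at $I=S$. It is no larger at $I_1$. Applying Lemma \ref{l3} and \eqref{gp} in the other direction,
\[
\|\Pi'\hat\Sigma v\|\le O_p(\sqrt{\tau/n})\,\|v\|\quad\text{uniformly over $2s$-sparse $v$ with }Q_{I_1}'Qv=0 .
\]
For a unit vector $u$, the residual of $Q\Pi u$ on $Q_{I_1}$ equals $Qv$ for such a $v$. Hence
\[
\|Qv\|^2/n=u'\Pi'\hat\Sigma v\le O_p(\sqrt{\tau/n})\,\|Qv\|/\sqrt n ,
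\]
where Lemma \ref{l1}.3 was used to bound $\|v\|$. Adding the columns in $I_2$ can only shorten the residual.
\end{proof}

Let $\hat\beta\in\R^L$ be the final least squares coefficient on $Q_I$, extended by zeros. Put $\Delta_\gamma=\hat\gamma-\gamma$, $\Delta_\beta=\hat\beta-\beta$ and $\eta_n=\sqrt{k/n}+\delta_n$.

\begin{lemma}\label{l5}
$\|\Delta_\beta\|=O_p(\eta_n)$ and $\Delta_\gamma=(W'W)^{-1}W'\EC+\Rem$, where
\[
\|\Rem\|=O_p(\delta_n+\tau/n),\qquad
\max_{u\in U}|u'\Rem|=O_p\Big(\delta_n+\frac{\rho}{\sqrt n}+\frac{\tau\sqrt{\zeta^2\log n+k}}{n^{3/2}}\Big).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{l2}.3 and $\|v\|_1\le\sqrt{3s}\,\|v\|$, uniformly over $3s$-sparse $v$,
\begin{equation}\label{noise}
|v'Q'\MI_P(\EC+R)|/n\le O_p(\eta_n)\|v\| .
\end{equation}
The residual vector is $\hat\EC=\MI_P(\EC+R-Q\Delta_\beta)$. By Step 2, its norm is at most $\|\MI_P(\EC+R)\|$. Therefore
\[
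\|\MI_PQ\Delta_\beta\|^2\le2\Delta_\beta'Q'\MI_P(\EC+R).
\]
Lemma \ref{l1}.3 and \eqref{noise} give $\|\Delta_\beta\|=O_p(\eta_n)$. They then give $|v'Q'\hat\EC|/n\le O_p(\eta_n)\|v\|$ uniformly over $3s$-sparse $v$.

The normal equations are $P'\hat\EC=0$ and $\MI\hat\EC=\hat\EC$. Hence $W'\hat\EC=-(\MI Q\Pi)'\hat\EC$. For a unit vector $u$, $\MI Q\Pi u=Qv$ with $v$ $3s$-sparse, and $\|v\|=O_p(\sqrt{\tau/n})$ uniformly in $u$ by Lemma \ref{l4}. It follows that
\begin{equation}\label{we}
\|W'\hat\EC\|/n=O_p(\eta_n\sqrt{\tau/n}).
\end{equation}

Next, $\Delta_\gamma=(P'P)^{-1}P'(\EC+R-Q\Delta_\beta)$. Because $\|\Pi\|_F^2\le Cs$, the conditional second moment of $\|\Pi(P'P)^{-1}P'\EC\|$ is $O_p(s/n)$. So the $4s$-sparse vector $\tilde v=\Delta_\beta+\Pi\Delta_\gamma$ has norm $O_p(\eta_n)$. Multiplying the identity $\hat\EC=\EC+R-W\Delta_\gamma-Q\tilde v$ by $W'$ shows that
\[
\Rem=\bar\Omega^{-1}\big(W'R-W'\hat\EC-W'Q\tilde v\big)/n .
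\]
The first term has norm $O_p(\delta_n)$. By \eqref{we}, the second has norm $O_p(\delta_n+\rho/\sqrt n)$, and $\rho/\sqrt n=\sqrt{k\tau}/n\le\tau/n$. By \eqref{wq}, the third has norm $O_p(\delta_n+\tau/n)$. This proves the bound on $\|\Rem\|$.

For the directional bound, write $\bar\Omega^{-1}=\Omega^{-1}+(\bar\Omega^{-1}-\Omega^{-1})$ in the third term. The second part of \eqref{wq}, applied to $\Omega^{-1}U$, bounds the first piece by $O_p(\eta_n\sqrt{k/n})=O_p(\delta_n+\rho/\sqrt n)$. The other piece is $O_p(\delta_n+\tau/n)$ times the rate in \eqref{om}.
\end{proof}

The conditional second moment of $\|(W'W)^{-1}W'\EC\|$ is $O_p(K/n)$, and $\tau/n=O(\sqrt{K/n})$ when $k=O(\sqrt n)$. Thus $\|\Delta_\gamma\|=O_p(\sqrt{K/n}+\delta_n)$, which gives the two displayed bounds of the theorem.

Now assume \eqref{main} and \eqref{extra}. These say that $k^2\tau^2=o(n^2)$ and $\zeta^2\tau^2\log n=o(n^2)$. Lemma \ref{l5} then gives
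\begin{equation}\label{rem}
\max_{u\in U}|u'\Rem|=O_p(\delta_n)+o_p(n^{-1/2}).
\end{equation}
Lemma \ref{l2}.2 gives $\max_{u\in U}|u'(W'W)^{-1}W'\EC|=O_p(\sqrt{\log n/n})$. If $p^K$ is simple, take $U$ to be the centers of the covering. Then $|{p^K}'\Delta_\gamma|_d\le\zeta_d(\max_{u\in U}|u'\Delta_\gamma|+\|\Delta_\gamma\|/n)$, which proves the last claim. \qed

\subsection{Proof of Theorem \ref{t2}}
Put $u=A/\|A\|$. Assumption \ref{a1} and the eigenvalue bounds on $\Omega$ give $V\asymp\|A\|^2$. By Assumptions \ref{a4} and \ref{a6} and Theorem \ref{t1},
\[
\hat\theta-\theta_0=A'\Delta_\gamma+o_p(n^{-1/2}),\qquad\|\hat A-A\|=o_p(1).
\]
Indeed, in the nonlinear case the additional errors are $O_p(\zeta_d^2\varpi/n)$ and $O_p(\zeta_d^2\sqrt{\varpi/n})$.

By \eqref{om}, the conditional variance of $u'(\bar\Omega^{-1}-\Omega^{-1})W'\EC/\sqrt n$ is $o_p(1)$. Together with \eqref{rem}, this proves the linear representation. Put $f=W\Omega^{-1}u$. Then $\E[f_i^4\eps_i^4]\le C\zeta^2=o(n)$. Lyapunov's theorem gives the normal limit, and Chebyshev's inequality gives $\|\DE f\|^2/n=V/\|A\|^2+o_p(1)$.

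It remains to treat $\hat V$. Put $\hat f=\MI P\hat\Omega^{-1}\hat A/\|A\|$. By \eqref{wq}, Lemma \ref{l1}.3 and Lemma \ref{l4},
\[
\|\MI P-W\|\le\|(\Id-\MI)W\|+\|\MI Q\Pi\|=O_p(\sqrt{K+k}).
\]
Hence $\|\hat\Omega-\Omega\|=o_p(1)$ and $\|\hat f\|=O_p(\sqrt n)$. Since $n^{2/\nu}(K+k)=o(n)$,
\[
\|\DE(\hat f-f)\|\le\|\DE W\|\,o_p(1)+\max_i|\eps_i|\,O_p(\sqrt{K+k})=o_p(\sqrt n).
\]
It now suffices to show that $\hat\EC-\EC=R-P\Delta_\gamma-Q\Delta_\beta$ is $o_p(1)$ in the maximum norm. First,
\[
\|Q\Delta_\beta\|_\infty\le\max_{i,j}|q_{ij}|\,\|\Delta_\beta\|_1=O_p(k/\sqrt n).
\]
Second, Lemma \ref{l2}.2 with the vectors $W(W'W)^{-1}p_i$, together with Lemma \ref{l5}, gives
\[
\|P\Delta_\gamma\|_\infty=O_p(\zeta\sqrt{\log n/n})+\zeta\,O_p(\delta_n+\tau/n).
\]
Both bounds vanish, by \eqref{main}, \eqref{extra} and Assumption \ref{a2}. \qed

\subsection{Proof of Theorem \ref{t3}}
The first two lemmas concern a single round. Put $t=b\ell$, and note that $\lambda_nk/\sqrt n\to0$.

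\begin{lemma}\label{l6}
\
\begin{itemize}
\item[1.] $\|\Gamma v\|^2=O_p(\tau_b/n)$, uniformly over $b$-sparse unit vectors $v$ supported outside $J$.
\item[2.] $\|B\|\le C$ with probability $1-o(1)$, and $\|B\|_F^2=O_p(\tau_b)$.
\item[3.] With probability $1-o(1)$, Step 3 is feasible and $\|\Xi\|\le C\sqrt n$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Statement 1.} If $J$ contains every index, there is nothing to prove. Otherwise let $v_1,\dots,v_N$ be the chosen vectors. They are orthonormal, so \eqref{hs} gives $\min_j\|\Gamma v_j\|^2\le C/N$. Any $v$ as in the statement was a candidate at every step, so $\hat T(v)\le\hat T(v_j)$ for every $j$. Lemma \ref{l3} gives $\|\Gamma v\|^2\le3C/N+4\chi_n$.

\noindent\textbf{Statement 2.} The size of $J$ is at most $Cnb/\tau_b\le Cn/\ell$. Lemma \ref{l1}.2, applied to an $n$-family, shows that all submatrices of $Q_1$ with this many columns have norm at most $C\sqrt n$. With \eqref{rud}, this bounds $\|B\|$. By \eqref{hs} and Lemma \ref{l1}.1,
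\[
\|B\|_F^2\le2\|\Gamma\|_F^2+2|J|\,\|\hat\Gamma_1-\Gamma\|_{(1)}^2=O_p\big(1+b(K+\ell)/\tau_b\big)=O_p(\tau_b).
\]

\noindent\textbf{Statement 3.} Condition on subsamples 1 and 2, on the event $\|B\|\le C$. Let $\Theta=(\E[\tilde qq'])^{-1}$, which has bounded norm by Assumption \ref{a3}. Consider the candidate $\Xi^*=\tilde Q_3\Theta B'$.

Lemma \ref{l1}.2, applied to the range of $\Theta B'$ viewed as an $n$-family, gives $\|\Xi^*\|\le C\sqrt n$ with probability $1-o(1)$. The entries of $\Xi^*$ are sub-Gaussian, so $\max_i\|\Xi_i^*\|=O_p(\sqrt{K\log n})$. Given the $x_i$, the form $\bar u'{\Xi^*}'P_3u$ is centered and sub-Gaussian with variance proxy $C\|P_3\|^2$, for unit vectors $u,\bar u$. Nets in $\R^K$ give $\|{\Xi^*}'P_3\|=O_p(\sqrt{nK})$.

For the last constraint, write ${\Xi^*}'Q_3/m-B=B\Theta\Upsilon$ with $\Upsilon=\tilde Q_3'Q_3/m-\Theta^{-1}$. Order the singular values of $B\Theta$ decreasingly, and divide them into consecutive groups of $\lceil t\rceil$. The spans of the right singular vectors in each group form a $t$-family, because $K\le Cn\le Ce^t$. By Lemma \ref{l1}.2, the projection of $\Upsilon v$ on every such span has squared norm at most $Ct/n$. This holds for all $b$-sparse unit $v$, with probability $1-o(1)$.

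The largest squared singular value in a group is at most the average over the preceding group. These largest values therefore sum to at most $\|B\Theta\|^2+\|B\Theta\|_F^2/t$. Hence
\[
\|B\Theta\Upsilon\|_{(b)}^2\le C\big(t\|B\|^2+\|B\|_F^2\big)/n=O_p(\tau_b/n).
\]
Since $\lambda_n\to\infty$, $\Xi^*$ is feasible with probability $1-o(1)$, and then $\|\Xi\|\le\|\Xi^*\|$.
\end{proof}

\begin{lemma}\label{l7}
Let $H=\Id-\hat G_2^{-1}\hat W'P_3/m$. For a nonrandom unit vector $u$, let $f=\hat W\hat G_2^{-1}u$. Then $\|H\|=O_p(n^{-\kappa/2})$ and
\[
u'(\gamma^+-\gamma)=u'H(\gamma^--\gamma)+f'\EC_3/m+o_p(n^{-1/2}).
\]
With probability $1-o(1)$, $c\sqrt n\le\|f\|\le C\sqrt n$. Also $\|f\|_\infty=o_p(\sqrt n)$.
\end{lemma}

\begin{proof}
Write $H=\hat G_2^{-1}(\hat G_2-\hat G_3+\Xi'P_3/m)$. By \eqref{rud} and the second constraint, $\|H\|=O_p(\zeta\log n/\sqrt n)=O_p(n^{-\kappa/2})$. The upper bounds on $f$ follow from Lemma \ref{l6}.3 and the first constraint. The lower bound follows from $f'P_3/m=u'(\Id-H)$.

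The pilot is a Lasso with design $Z=\MI_PQ_1$, noise $e=\MI_P(\EC_1+R_1)$ and penalty $\lambda=\lambda_n\sqrt{\ell/n}$. The following deterministic bound is standard \cite[Lemma 4.1 and the proof of Theorem 7.2]{BRT}. Suppose that the $Ms$-sparse eigenvalues of $Z'Z/m$ lie in $[c,C]$, for a large enough $M=M(c,C)$, and that $\lambda\ge4\|Z'e\|_\infty/m$. Then $\Delta=\beta-\tilde\beta$ satisfies $\|\Delta\|+\|\Delta\|_1/\sqrt s\le C'\lambda\sqrt s$. Both hypotheses hold with probability $1-o(1)$, by Lemmas \ref{l1}.3 and \ref{l2}.3.

Sort the entries of $\Delta$ by magnitude and cut them into consecutive blocks of size $b$. This writes $\Delta$ as a sum of $b$-sparse vectors whose norms add to at most
\begin{equation}\label{atom}
\|\Delta\|+\|\Delta\|_1/\sqrt b=O_p\big(\lambda_ns\sqrt{\ell/(bn)}\big).
\end{equation}
The same holds for the restrictions $\Delta_J$ and $\Delta_{J^c}$, with pieces supported in $J$ and $J^c$.

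Step 4 gives
\[
u'(\gamma^+-\gamma)=u'H(\gamma^--\gamma)+f'(\EC_3+R_3+Q_3\Delta)/m,
\]
and $f'R_3/m=O_p(\delta_n)$. With $\bar u=\hat G_2^{-1}u$,
\[
f'Q_3\Delta/m=\bar u'(\hat\Gamma_3-\Gamma)\Delta-\bar u'(\hat\Gamma_1-\Gamma)\Delta_J+\bar u'\Gamma\Delta_{J^c}-\bar u'(\Xi'Q_3/m-B)\Delta .
\]
The vector $\bar u$ is independent of subsamples 1 and 3. So Lemma \ref{l1}.1 gives $\|\bar u'(\hat\Gamma_j-\Gamma)\|_{(b)}=O_p(\sqrt{t/n})$ for $j=1,3$. Lemma \ref{l6}.1 controls the third term, and the last constraint controls the fourth. By \eqref{atom}, the sum is
\[
O_p\big(\lambda_n\sqrt{\tau_b/n}\cdot\lambda_ns\sqrt{\ell/(bn)}\big)=O_p(\lambda_n^2\rho_b/\sqrt n)=o_p(n^{-1/2}).\qedhere
\]
\end{proof}

Say that a random vector $X$ is \emph{weakly} $O_p(\omega_n)$ if $u'X=O_p(\omega_n)$ for every nonrandom sequence of unit vectors. The bound is then uniform in $u$. By conditioning, $\bar u'X=O_p(\omega_n\|\bar u\|)$ for every random $\bar u$ independent of $X$.

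The matrix $H$ is independent of $\gamma^-$. The vector $f$ depends only on covariates, so $f'\EC_3/m=O_p(n^{-1/2})$. By Lemma \ref{l7}, a round thus turns a weak bound $\omega_n$ on the error into the weak bound $n^{-\kappa/2}\omega_n+n^{-1/2}$. The initial error has norm $\|\gamma\|\le C$, and $N_0-1\ge1/\kappa$. Hence $\gamma^--\gamma$ is weakly $O_p(n^{-1/2})$ in the last round, and
\begin{equation}\label{lin}
u'(\hat\gamma-\gamma)=f'\EC_3/m+o_p(n^{-1/2}).
\end{equation}

Take $u=A/\|A\|$ and $V_n=\|A\|^2nm^{-2}\sum_if_i^2\,\E[\eps_i^2|x_i,z_i]$. Note that $\hat\theta-\theta_0=A'(\hat\gamma-\gamma)+O(\delta_n)$ and $\|f\|_\infty/\|f\|=o_p(1)$. Conditionally on the covariates, Lyapunov's theorem gives the normal limit. Chebyshev's inequality gives $\|A\|^2nm^{-2}\sum_if_i^2\eps_i^2/V_n\to_p1$.

For the remaining claims, the following fact is used. Suppose $X$ is weakly $O_p(n^{-1/2})$ and $M$ is a random matrix independent of $X$. Then
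\begin{equation}\label{frob}
\|MX\|=O_p(\|M\|_F/\sqrt n).
\end{equation}
To see this, let $Z$ be an independent standard Gaussian vector. Then $Z'MX=O_p(\|M'Z\|/\sqrt n)=O_p(\|M\|_F/\sqrt n)$. On the other hand, $Z'MX$ equals $\|MX\|$ times an independent standard normal variable.

With $M=\Id$ and $X=\hat\gamma-\gamma$, \eqref{frob} gives the mean square rate. With $M=\mathrm{diag}(f)P_3/\|f\|$ and $X=\gamma^--\gamma$, it gives
\[
\sum_if_i^2\,(p_i'(\gamma^--\gamma))^2/\|f\|^2=O_p(\zeta^2/n)=o_p(1).
\]
Also $\|R_3+Q_3\Delta\|_\infty=O_p(\delta_n+\lambda_nk/\sqrt n)=o_p(1)$. Therefore $\sum_if_i^2(\hat\eps_i-\eps_i)^2=o_p(\|f\|^2)$, and $\hat V/V_n\to_p1$. \qed

\subsection{Proof of Theorem \ref{t4}}
If $s>\sqrt n$, replace $s$ by $\lfloor\sqrt n\rfloor$. The laws constructed below still belong to $\mathscr P_n$, and the new $\rho$ is at least $\log n$. So assume $s\le\sqrt n$. Assumption \ref{a2} then gives $k=o(n)$ and $\tau=o(n)$.

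Let $\omega=(\sigma,S)$, where $\sigma\in\{-1,1\}^{K'}$ and $S\subseteq\{1,\dots,L\}$ has $s$ elements. Put $\varphi_\sigma=\sum_l\sigma_l\phi_l$ and $v_S=\mathbf 1_S/\sqrt s$. For a small constant $c_0>0$, let $\mu_x^2=c_0\tau/n$ and $\mu_y^2=c_0k/n$, with $\mu_x,\mu_y>0$.

Under $\Pr_0$, the variables $x$, $y\sim\N(0,1)$ and $z\sim\N(0,\Id_L)$ are independent, so $g_0=0$. Under $\Pr_\omega$, the pair $(x,y)$ has the same law, and
\[
z\mid x,y\ \sim\ \N\big((\mu_x\varphi_\sigma(x)+\mu_yy)\,v_S,\ \Id_L\big).
\]
Gaussian conditioning given $x$ shows that, under $\Pr_\omega$,
\[
g_0=-\frac{\mu_x\mu_y}{1+\mu_y^2}\,\varphi_\sigma,\qquad h_0(z)=\frac{\mu_y}{1+\mu_y^2}\,v_S'z,\qquad\eps\mid x,z\sim\N\Big(0,\frac1{1+\mu_y^2}\Big).
\]
Also $z|x\sim\N(\mu_x\varphi_\sigma(x)v_S,\Id_L+\mu_y^2v_Sv_S')$. So the linear projection on $z$ of any square integrable function of $x$ is a multiple of $v_S'z$. All these laws belong to $\mathscr P_n$ and satisfy the additional restrictions in the theorem. Under $\Pr_\omega$,
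\[
\int\varphi_\sigma g_0=-\Delta_0,\qquad\Delta_0=\frac{\mu_x\mu_y}{1+\mu_y^2}K'\upsilon\asymp\rho/\sqrt n .
\]
Let $\E_\omega$ average over a uniformly drawn $\omega$. Let $\mathcal L_\omega$ be the likelihood ratio of the whole sample, $\Pr_\omega$ against $\Pr_0$.

\begin{lemma}\label{l8}
If $c_0$ is small enough, then $\E_0\big\|\E_\omega[\sigma^{\otimes j}(\mathcal L_\omega-1)]\big\|_F^2\to0$ for $j=0,1,2$.
\end{lemma}

\begin{proof}
Let $\tilde\omega$ be an independent copy of $\omega$. Put $\Lambda=\E_0[\mathcal L_\omega\mathcal L_{\tilde\omega}]$ and $\varrho=|S\cap\tilde S|/s$. The quantity in the lemma equals the average of $(\sigma'\tilde\sigma)^j(\Lambda-1)$ over $\omega$ and $\tilde\omega$. Integrating out $z$,
\[
\Lambda^{1/n}=\E_0\exp\big\{\varrho\,(\mu_x\varphi_\sigma(x)+\mu_yy)(\mu_x\varphi_{\tilde\sigma}(x)+\mu_yy)\big\}.
\]
In particular, $\Lambda=1$ when $\varrho=0$.

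For $t_1<1/2$, $\E e^{t_1y^2+t_2y}=(1-2t_1)^{-1/2}\exp\{t_2^2/(2-4t_1)\}$. For large $n$, $\mu_x\le1$ and $\mu_y^2\le1/4$, so the terms involving $y$ contribute a factor of at most $e^{6\varrho\mu_y^2}$. Since $e^t\le1+t+t^2$ for $|t|\le1$,
\[
\E_0\exp(\varrho\mu_x^2\varphi_\sigma\varphi_{\tilde\sigma})\le\exp\big(\varrho\mu_x^2\upsilon\,\sigma'\tilde\sigma+\varrho\mu_x^4\big).
\]
Also $n\mu_x^4=c_0^2k(K+k)/n\le Cc_0k$. Hence
\[
\Lambda\le\exp\big(c_0\varrho\tau\upsilon\,\sigma'\tilde\sigma+Cc_0\varrho k\big).
\]
Because $K'\upsilon\le1$, the average of $\exp(2c_0\varrho\tau\upsilon\,\sigma'\tilde\sigma)$ over the signs is at most
\[
\exp\min\{2c_0\varrho\tau,\ 2c_0^2\varrho^2\tau^2/K'\}\le\exp(Cc_0\varrho k).
\]
The last step uses $\tau\le\sqrt2k$ when $K\le k$, and $\tau^2\le2kK$ otherwise. Thus, given $|S\cap\tilde S|=i$, the average of $\Lambda^2$ is at most $e^{Cc_0i\ell}$.

The average of $(\sigma'\tilde\sigma)^{2j}$ is at most $3K^2$, and $|S\cap\tilde S|=i$ has probability at most $(s^2/L)^i$. By the Cauchy--Schwarz inequality, the quantity in the lemma is at most
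\[
CK\sum_{i\ge1}\big(s^2e^{Cc_0\ell}/L\big)^i .
\]
Finally, $Ks^2\le Cn^{2-\kappa}\le CL^{1-\kappa/2}$ and $e^\ell\le L^{3/2}$. The bound is therefore $O(L^{-\kappa/4})$ for small $c_0$.
\end{proof}

Fix an estimator and put $X=(\int\phi_l\hat g)_{l\le K'}$, so that $\int\varphi_\sigma\hat g=\sigma'X$. Let $\bar\Pr$ be the joint law of $\omega$ and of data drawn from $\Pr_\omega$. For a radius $\varsigma>0$, put $Z_\varsigma=\sigma'X\,\mathbf 1\{\|X\|\le\varsigma\}$. Since $\E_\omega\sigma=0$ and $\E_\omega\sigma\sigma'=\Id$, Lemma \ref{l8} with $j=1,2$ gives
\begin{equation}\label{mom}
|\bar\E Z_\varsigma|=\varsigma\,o(1),\qquad\bar\E Z_\varsigma^2\le\varsigma^2(1+o(1)).
\end{equation}
For a fixed $X\ne0$, the Paley--Zygmund inequality shows that $|\sigma'X|>\|X\|/2$ for at least a fraction $3/16$ of all $\sigma$. With Lemma \ref{l8} for $j=0$, this gives
\begin{equation}\label{pz}
\bar\Pr(\|X\|>\varsigma)\le\tfrac{16}3\max_\sigma\Pr_0(|\sigma'X|>\varsigma/2)+o(1).
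\end{equation}
The $o(1)$ terms depend neither on the estimator nor on $\varsigma$.

\medskip
\noindent\textbf{Statement 1.} Let $\pi_n$ be the largest probability, over the laws constructed above and over $\psi=\varphi_\sigma$, that $|\int\psi(\hat g-g_0)|>\Delta_0/8$. Take $\varsigma=\Delta_0/4$. Under $\bar\Pr$, $|\sigma'X|\ge7\Delta_0/8$ with probability at least $1-\pi_n$. On that event, either $\|X\|>\varsigma$ or $|Z_\varsigma|\ge7\Delta_0/8$. By \eqref{mom} and \eqref{pz},
\[
1-\pi_n\le\tfrac{16}3\pi_n+\tfrac4{49}+o(1).
\]
So $\pi_n\ge1/10$ for large $n$.

\medskip
\noindent\textbf{Statement 2.} Suppose that \eqref{main} fails and that $\hat g$ has the Gaussian plug-in property. Along a subsequence, $\sqrt n\Delta_0\to\vartheta\in(0,\infty]$. Statement 1 and tightness exclude $\vartheta=\infty$.

Put $U=\sqrt n(\sigma'X+\Delta_0)$, which equals $U_n(\varphi_\sigma)$ under $\Pr_\omega$. Let $[U]_M$ be $U$ clipped to $[-M,M]$, and take $\varsigma=M/\sqrt n$. The plug-in property holds along every sequence, and its limit laws are symmetric with Gaussian tails. Hence $\bar\E[U]_M\to0$. By \eqref{pz}, the event
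\[
\mathcal A=\{\|X\|>\varsigma\}\cup\{|U|>M\}
\]
satisfies $\limsup\bar\Pr(\mathcal A)\le Ce^{-cM^2}$. Outside $\mathcal A$, $[U]_M=\sqrt n(Z_\varsigma+\Delta_0)$. By \eqref{mom} and the Cauchy--Schwarz inequality,
\[
\vartheta=\lim\bar\E\big[\sqrt n(Z_\varsigma+\Delta_0)-[U]_M\big]\le C(2M+\vartheta)e^{-cM^2/2}.
\]
Letting $M\to\infty$ gives $\vartheta=0$, a contradiction.

\medskip
\noindent\textbf{Statement 3.} For an integer $M$, let $\mathcal C_M$ be the set of $\psi\in L^\infty$ such that $\Pr(|U_n(\psi)|>M)\le1/30$ for all $n\ge M$ and all $\Pr\in\mathscr P_n$. Each $\mathcal C_M$ is closed, by Fatou's lemma. If uniform tightness held for every $\psi$, these sets would cover $L^\infty$. By Baire's theorem, one of them would contain a closed ball of some radius $t>0$. Linearity would then give $\Pr(|U_n(\psi)|>2M/t)\le1/15$ for all $|\psi|\le1$ and $n\ge M$. This contradicts Statement 1 when $\rho\to\infty$. \qed

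\subsection{Proofs of the Corollaries}
For Corollary \ref{c1}, necessity is Theorem \ref{t4}.2. For sufficiency, use Algorithm 2 with $b=s$. If $|\psi|\le1$, then $A=\int\psi p^K$ has $\|A\|\le C$, and $U_n(\psi)=\sqrt nA'(\hat\gamma-\gamma)+o(1)$. By \eqref{lin}, this is asymptotically centered normal given the covariates. Its conditional variance is at most $C$ with probability $1-o(1)$. This is the Gaussian plug-in property, and Assumption \ref{a5} was not used.

For Corollary \ref{c2}, first let $\xi<\xi^*$. Use normalized tensor product B-splines of order above $\alpha$, with $K\asymp n^{r/(2\alpha)+t}$ for a small $t>0$. Then $\zeta^2\asymp K$ and $\delta_n=O(K^{-\alpha/r})=o(n^{-1/2})$. Condition \eqref{main} holds, and Assumption \ref{a2} holds for large $\nu$. The preceding paragraph applies.

Now let $\xi>\xi^*$. Take $K\asymp n^{r/(2\alpha)-t}$, with $t>0$ so small that $\rho$ grows like a power of $n$. Replace $s$ by the smallest integer at which $\rho\ge\log n$. This integer is at most $\sqrt n$. It gives $\rho\le2\log n$, because $\rho\to0$ at $s=1$ and $\rho$ at most doubles when $s$ increases by one.

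Let the $\phi_l$ be rescaled translates of one smooth bump on a regular grid of $K'\asymp K$ cubes. Under $\Pr_\omega$, the H\"older norm of $g_0$ is $O(\rho n^{-1/2}K^{\alpha/r})=o(1)$. So all laws in the proof of Theorem \ref{t4} belong to the class, and the proofs of Statements 1 and 3 apply unchanged. \qed

\end{document}
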